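\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\bC{\mathbf C}
\def\one{\mathbf 1}
\def\tr{\operatorname{tr}}
\def\ad{\operatorname{ad}}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\Res{\operatorname*{Res}}
\def\lb{[\![}
\def\rb{]\!]}

\title{A Sharp Criterion for the Completeness of the Squared Solutions\\ for Integrable Equations on {\bf A.III}-type Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lax operators of Heisenberg ferromagnet type on an arbitrary {\bf A.III}-type symmetric space are studied for Schwartz-type potentials, with no assumption on the spectrum. The `squared solutions' are shown to be complete if and only if the principal minors of the scattering matrix have no singular inner factor. Under this condition a uniformly convergent expansion is derived. It allows infinitely many eigenvalues of any multiplicity, as well as spectral singularities. The same condition is necessary and sufficient for the scattering data to determine the potential, and it makes the nonlinear equations equivalent to linear ones. Finally, the condition is shown to fail for an $SU(3)/S(U(1)\times U(2))$ potential with no eigenvalues and only two spectral singularities.
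\end{abstract}

\tableofcontents

\section{Introduction}

Symmetric spaces supply multi-component versions of the nonlinear Schr\"odinger equation~\cite{FK} and of the Heisenberg ferromagnet. One such nonlinear evolution equation (NLEE), related to $SU(3)/S(U(1)\times U(2))$, is the system of Gerdjikov, Mikhailov and Valchev~\cite{GMV}
\begin{equation}\label{gmv}
iu_t+\big(u_x+(uu_x^*+vv_x^*)u\big)_x=0,\qquad iv_t+\big(v_x+(uu_x^*+vv_x^*)v\big)_x=0,
\end{equation}
where $|u|^2+|v|^2=1$. Its Lax operator is
\begin{equation}\label{lax}
L=i\partial_x+\lambda L_1(x),\qquad L_1=\begin{pmatrix}0&u&v\\u^*&0&0\\v^*&0&0\end{pmatrix}.
\end{equation}

The inverse scattering method can be read as a generalized Fourier transform~\cite{AKNS} when the `squared solutions' of $L$ form a complete set. Completeness relations go back to Kaup~\cite{Kaup}, and were extended to simple Lie algebras by Gerdjikov and Yanovski~\cite{G86,GY}. For~\eqref{lax} they were obtained by Gerdjikov, Grahovski, Mikhailov and Valchev~\cite{GGMV}. These authors deduced that the NLEE are equivalent to linear equations for the scattering data, and that these data determine the potential. Along with rapid decay they impose two conditions on the principal minors of the scattering matrix:
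\begin{description}\itemsep=0pt
\item[C2)] the minors have finitely many zeros, all simple, and no common zeros;
\item[C3)] the minors have no real zeros (spectral singularities).
\end{description}
Yanovski and Valchev~\cite{YV1,YV2} extended the expansions to arbitrary constant boundary values and to pseudo-Hermitian reductions. They also work with finitely many poles and without spectral singularities.

Rapid decay does not imply such conditions. Zhou~\cite{Z89} found Schwartz potentials of the Zakharov--Shabat system whose eigenvalues accumulate on the real axis. He solved the inverse problem by passing to different data, given on an augmented contour; see also~\cite{BM,Liu}. That method does not decide whether the usual scattering data and the usual `squared solutions' suffice.

The inner--outer factorization is a natural tool for this question. In operator theory it separates the spectral components of non-selfadjoint operators, see~\cite{NF} and, for the Schr\"odinger operator,~\cite{St}. For the discrete nonlinear Fourier transform, inner factors are a known source of non-uniqueness~\cite{Tsai}, while uniqueness holds in the outer case~\cite{ABOT}. A singular inner factor was recently identified in the scattering data of rogue waves of infinite order~\cite{Rogue}, which decay slowly.

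The purpose of this paper is to replace {\bf C2} and {\bf C3} by a condition which is both necessary and sufficient, for all {\bf A.III}-type spaces. The condition is $\sigma=0$, where $\sigma$ is the singular measure in the canonical factorization of the product of the minors. To our knowledge neither this criterion nor the failure of completeness in the Schwartz class has been established before, even for $2\times2$ systems.

Section~\ref{s2} contains the direct scattering problem and the definition of $\sigma$. In Section~\ref{s3} we construct a potential~\eqref{lax} with $\sigma\ne0$, and another with $\sigma=0$ which violates both {\bf C2} and {\bf C3}. We then show that every potential with $\sigma\neq0$ can be deformed without changing its scattering data. Section~\ref{s4} introduces the generalized Fourier transform, and Section~\ref{s5} contains the completeness criterion (Theorem~\ref{t1}). In Section~\ref{s6} we prove the linearization of the NLEE (Theorem~\ref{t2}) and the uniqueness criterion (Theorem~\ref{t3}). The estimates of the fundamental analytic solutions are derived in Appendix~\ref{app}.

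\section{Preliminaries}\label{s2}

\subsection{Basic notations}

Let $\bC$ be a diagonal $n\times n$ matrix with entries $\pm1$. It defines a Cartan involution of type {\bf A.III}. By $\dag$ we denote the adjoint with respect to a nondegenerate Hermitian form for which $\bC^\dag=\bC$. The standard form gives the compact spaces, and indefinite forms give the pseudo-Hermitian reductions. We write $\hat X=X^{-1}$.

Throughout, $L=i\partial_x+\lambda L_1(x)$, and the only standing assumption is
\begin{description}
\item[C1)] $L_{1,x}$ is a Schwartz function, $L_1^\dag=L_1$, $\bC L_1\bC=-L_1$, and $L_1(x)$ is diagonalizable with real $x$-independent eigenvalues $J_1>\dots>J_r$, $r\geq2$, of any multiplicities.
\end{description}
Put $J=L_1(-\infty)=\sum_jJ_jp_j$, where $p_j$ are the spectral projectors. Then $p_j^\dag=p_j$ and $\bC p_j\bC=p_{r+1-j}$. We pass to a basis in which $J$ is diagonal with non-increasing entries, and set
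\[
\Pi_k=p_1+\dots+p_k,\qquad n_k=\operatorname{rank}\Pi_k,\qquad \mathfrak z=\operatorname{span}(p_1,\dots,p_r).
\]
The words `diagonal' and `triangular' will always refer to the blocks $p_jXp_l$. By $\pi_0$, $\pi_+$ and $\pi_-$ we denote the diagonal, strictly upper and strictly lower parts. The matrix units which span the range of $\pi_+$ are $E_\alpha$, $\alpha\in\Delta_+$, and $E_{-\alpha}=E_\alpha^T$.

Let $R_j(x)$ be the spectral projectors of $L_1(x)$. Following Kato~\cite[Ch.~II, \S4.2]{Kato}, define $g$ by $g_x=\big(\sum_jR_{j,x}R_j\big)g$ and $g(-\infty)=\one$. Then $g$ and $\hat g$ are bounded, and
\begin{equation}\label{gauge}
L_1=gJ\hat g,\qquad g^\dag=\hat g,\qquad \bC g\bC=g,\qquad \hat gLg=i\partial_x+Q+\lambda J,\qquad Q=i\hat gg_x .
\end{equation}
The function $Q$ is Schwartz and satisfies
\begin{equation}\label{Qred}
\pi_0Q=0,\qquad Q^\dag=Q=\bC Q\bC.
\end{equation}
Conversely, for a Schwartz $Q$ obeying~\eqref{Qred} one solves $ig_x=gQ$, $g(-\infty)=\one$, and obtains a potential $gJ\hat g$ satisfying {\bf C1}. For fixed $J$ this correspondence is one-to-one.

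We use standard facts on the Hardy spaces $H^p(\C_\pm)$, see~\cite{Gar,Koo}. Smirnov's theorem says that the quotient of a bounded holomorphic function by a bounded outer function lies in $H^p$ if its boundary values lie in $L^p$. The uniqueness theorem says that a meromorphic function in a half-plane is determined by its nontangential limits on a set of positive measure. By $P_\pm$ we denote the orthogonal projections of $L^2(\R,d\lambda)$ onto $H^2(\C_\pm)$.

\subsection{Direct scattering problem}

For real $\lambda$ the Jost solutions are $\psi_\pm=g\eta_\pm e^{i\lambda Jx}$, where
\[
\eta_\pm(x,\lambda)=\one+i\int_{\pm\infty}^xe^{i\lambda J(x-y)}Q(y)\eta_\pm(y,\lambda)e^{-i\lambda J(x-y)}dy .
\]
The matrices $\eta_\pm$ are bounded and have determinant~$1$. Moreover $\eta_\pm-\one=O(|x|^{-\infty})$ as $x\to\pm\infty$, uniformly in $\lambda$. The scattering matrix $T=\hat\psi_+\psi_-$ has bounded derivatives of all orders, and $T=\one+O(\lambda^{-1})$. With $g_+=g(+\infty)$ we have
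\begin{equation}\label{zero}
\psi_-(x,0)=\one,\qquad T(0)=\hat g_+ .
\end{equation}

For $1\le k<r$ let $m_k^+$ be the lower right principal minor of $T$ of order $n-n_k$, and $m_k^-$ the upper left one of order $n_k$. Put
\[
m^\pm=m_1^\pm\cdots m_{r-1}^\pm,\qquad m=m^+,\qquad Z=\{\lambda\in\R: m(\lambda)=0\}.
\]
The reductions give $\bC T(-\lambda)\bC=T(\lambda)$ and $T^\dag=\hat T$. By Jacobi's formula for the minors of an inverse matrix, the latter implies $m_k^-=(m_k^+)^*$. Hence
\begin{equation}\label{msym}
m^-(\lambda)=m(-\lambda)=m(\lambda^*)^* .
\end{equation}

For $\lambda\in\R\setminus Z$ there is a unique unipotent lower triangular $S^+$ such that $TS^+$ is upper triangular. Likewise there is a unique unipotent upper triangular $S^-$ such that $TS^-$ is lower triangular.\footnote{The labels of the triangular factors and minors differ from those in~\cite{GGMV}.} By Cramer's rule $m^\pm S^\pm$ and $(m^\pm)^{n-1}\hat S^\pm$ are polynomials in the entries of $T$. The fundamental analytic solutions (FAS) are
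\[
\chi^\pm=\psi_-S^\pm=\psi_+TS^\pm=g\,\xi^\pm e^{i\lambda Jx}.
\]
Uniqueness of the Gauss factors gives
\begin{equation}\label{chisym}
\bC\chi^\pm(x,-\lambda)\bC=\chi^\mp(x,\lambda),\qquad \chi^\pm(x,\lambda^*)^\dag=\hat\chi^\mp(x,\lambda).
\end{equation}
The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{l1}
\begin{enumerate}\itemsep=0pt
\item[$i)$] The functions $m_k^\pm$, $m^\pm\xi^\pm$ and $(m^\pm)^{n-1}\hat\xi^\pm$ extend to bounded continuous functions on $\R\times\overline{\C_\pm}$, holomorphic in $\lambda$. In the supremum norm they depend analytically on $Q\in L^1$. Also $m_k^\pm=1+O(\lambda^{-1})$.
\item[$ii)$] Let $h_k=\chi^+\Pi_k\hat\chi^+$. For each $x$ there is $c>0$ such that $\|\wedge^{n_k}h_k(x,\lambda)\|\ge c/|m_k^+(\lambda)|$ in $\C_+$.
\item[$iii)$] As $\nu\to+\infty$, $m(i\nu)=1-\mathcal E/\nu+O(\nu^{-2})$, where
\[
\mathcal E=\sum_{j<l}\frac{l-j}{J_j-J_l}\int_\R\tr(p_jQp_lQ)\,dx .
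\]
\end{enumerate}
\end{lemma}

It remains to describe the discrete data for zeros of any multiplicity, in the spirit of~\cite{SZ,Z89}. For $\mu\in\C_\pm$ let $\mathcal H_\mu$ be the space of germs of holomorphic $\C^n$-valued functions at $\mu$. Put
\[
\mathcal L_\mu=\hat\chi^\pm(x,\cdot)\,\mathcal H_\mu .
\]
Thus $\mathcal L_\mu$ records which combinations of the columns of $\chi^\pm$, with meromorphic coefficients, are regular at $\mu$. It does not depend on $x$, because $\chi^\pm(x,\lambda)\hat\chi^\pm(y,\lambda)$ is entire and invertible. It equals $\mathcal H_\mu$ unless $m^\pm(\mu)=0$. For example, if $n=2$ and $\mu\in\C_+$ is a simple zero, then $\mathcal L_\mu=\big(\one+c(\lambda-\mu)^{-1}E_{-\alpha}\big)\mathcal H_\mu$, where $c$ is the norming constant. By the \emph{scattering data} we mean $T(\lambda)$, $\lambda\in\R$, together with all the $\mathcal L_\mu$.

\subsection{Canonical factorization of the minors}

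By Lemma~\ref{l1}, $Z$ is a compact set of measure zero. The zeros $\mu_j\in\C_+$ of $m$, listed with multiplicity, form a bounded set with $\sum\im\mu_j<\infty$. Since $\det T=1$ and $T=\one+O(\lambda^{-1})$, Schur's determinant formula gives $|m_k^+|^2=m_k^+m_k^-=1+O(\lambda^{-2})$ on $\R$. Therefore $\ln|m|\in L^1(\R)$, and the canonical factorization reads $m=B\,\Omega\,\Theta$, where
\[
B=\prod_j\frac{\lambda-\mu_j}{\lambda-\mu_j^*},\qquad
\Omega=\exp\Big(\frac1{\pi i}\int_\R\frac{\ln|m(s)|}{s-\lambda}\,ds\Big),\qquad
\Theta=\exp\Big(i\int_\R\frac{d\sigma(s)}{s-\lambda}\Big).
\]
Here $\sigma$ is a finite nonnegative measure supported in $Z$, and $\Theta$ is the singular inner factor. No constant or exponential factor occurs, since $m\to1$ at infinity.

Letting $\nu\to\infty$ in $-\nu\ln|m(i\nu)|$ we get the trace formula (compare~\cite{KT})
\begin{equation}\label{trace}
\mathcal E=2\sum_j\im\mu_j-\frac1\pi\int_\R\ln|m(s)|\,ds+\sigma(\R).
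\end{equation}
So $\sigma=0$ means that the discrete and the continuous spectrum account for all of $\mathcal E$. For the operator~\eqref{lax},
\[
\mathcal E=\frac14\int_\R\big(|uu_x^*+vv_x^*|^2+4|uv_x-vu_x|^2\big)dx,
\]
which up to a factor is the second integral of motion found in~\cite{GGMV}.

The next lemma is a known property of holomorphic functions with smooth boundary values, cf.~\cite{TW}.

\begin{lemma}\label{l2}
The function $m$ vanishes to infinite order on $\operatorname{supp}\sigma$. For each integer $l$ the function $m\Theta^{-l}$, extended by zero to $\operatorname{supp}\sigma$, is smooth on $\R$ with bounded derivatives.
\end{lemma}

\begin{proof}
As the Poisson integral of its boundary values, $m$ has bounded continuous derivatives of all orders in $\overline{\C_+}$. Suppose $s\in Z$ is a zero of finite order $d$. Then $|m(\lambda)|\ge c|\lambda-s|^d$ near $s$. Hence $s$ is isolated in $Z$, and near $s$ the measure $\sigma$ is at most an atom. An atom would give $|m(s+i\nu)|\le Ce^{-c/\nu}$, so $s\notin\operatorname{supp}\sigma$.

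Let $\delta(\lambda)$ be the distance from $\lambda\in\R$ to $\operatorname{supp}\sigma$. By Taylor's formula every derivative of $m$ is $O(\delta^N)$ for all $N$. The $j$-th derivative of $\Theta^{-l}$ is $O(1+\delta^{-2j})$. The Leibniz rule completes the proof.
\end{proof}

In particular $\sigma=0$ whenever all real zeros of $m$ have finite order. This covers {\bf C3}. It also covers every potential with exponentially decaying $L_{1,x}$, since $T$ is then holomorphic near $\R$.

\begin{lemma}\label{l3}
Let $d^\pm\in H^\infty(\C_\pm)$ be products of a Blaschke product and an outer function. Let $X^\pm$ be holomorphic in $\C_\pm$, with $(\lambda\pm i)^{-N}d^\pm X^\pm$ bounded. Suppose the boundary values of both $X^\pm$ agree a.e.\ with a continuous function $X=O\big((1+|\lambda|)^N\big)$. Then $X$ is a polynomial of degree at most $N$.
\end{lemma}

\begin{proof}
Since $X^\pm$ has no poles, $(\lambda\pm i)^{-N}d^\pm X^\pm$ stays bounded after division by the Blaschke factor of $d^\pm$. By Smirnov's theorem $(\lambda\pm i)^{-N}X^\pm$ is bounded. It is the Poisson integral of a continuous function, so it is continuous up to $\R$. Now apply the theorems of Morera and Liouville.
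\end{proof}

\section{Dressing method and potentials with equal scattering data}\label{s3}

\subsection{Two examples}

Let $\ell$ be a real Schwartz function. In~\eqref{lax} take
\begin{equation}\label{ex}
u=0,\qquad v=e^{2i\vartheta},\qquad \vartheta(x)=\int_{-\infty}^x\ell\,dy .
\end{equation}
In the original basis $g=\operatorname{diag}(e^{i\vartheta},1,e^{-i\vartheta})$. In the eigenbasis $(e_1+e_3)/\sqrt2$, $e_2$, $(e_3-e_1)/\sqrt2$ of $J$ the middle component decouples. On the other two, $\hat gLg$ is the focusing Zakharov--Shabat operator
\[
i\partial_x+\begin{pmatrix}\lambda&\ell\\\ell&-\lambda\end{pmatrix},\qquad\text{with scattering matrix}\quad
T_\ell=\begin{pmatrix}a^*&b\\-b^*&a\end{pmatrix}.
\]
Thus $m_1^+=m_2^+=a$, and $b(0)=i\sin\int\ell\,dx$.

We use the classical solitonless inverse theorem, see~\cite[Part~I, Ch.~II]{FT} and~\cite{Z98}. For every Schwartz function $\rho$ there is a unique complex Schwartz potential of the focusing system such that $a$ has no zeros in $\overline{\C_+}$ and $b/a=i\rho$. Conjugating the potential replaces $\rho(\lambda)$ by $\rho(-\lambda)^*$. So the potential is real if these two functions coincide.

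Let $\mathcal R$ be the class of $\rho\in H^\infty(\C_+)$ with Schwartz boundary values, $\rho(-\lambda^*)^*=\rho(\lambda)$ and $\rho(0)=0$. For $\rho\in\mathcal R$ the potential $\ell$ vanishes on $x\geq0$. Indeed, the columns of the $2\times2$ Jost matrices satisfy
\[
\eta_+e_2=a^{-1}\eta_-e_2-i\rho\,e^{2i\lambda x}\eta_+e_1 .
\]
The left side is bounded and holomorphic in $\C_-$, and for $x\ge0$ the right side is so in $\C_+$. Hence $\eta_+e_2=e_2$, which forces $\ell=0$ there. Also $\int\ell\,dx\in\pi\mathbb Z$, because $b(0)=0$.

We now join two half-line potentials; cutting a potential in this way is a standard device~\cite{Z89,Tsai}. Let $\ell_1,\ell_2$ correspond to $\rho_1,\rho_2\in\mathcal R$, and put $\ell(x)=\ell_1(x)+\ell_2(-x)$. Then~\eqref{ex} satisfies {\bf C1} and $v(\pm\infty)=1$. The coefficient matrix is symmetric, so reflecting a potential transposes its scattering matrix. Hence $T_\ell=T_{\ell_2}^TT_{\ell_1}$ and
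\[
m=(a_1a_2\Phi)^2,\qquad \Phi=1-\rho_1\rho_2,
\]
where $a_1a_2$ is bounded away from zero in $\overline{\C_+}$.

Choose $c,\beta>0$ so that $\rho_1(\lambda)=c\lambda^2e^{-\beta\sqrt{1-i\lambda}}$ equals $1$ at $\lambda=1$. Then $\rho_1\in\mathcal R$ and $\rho_1(-1)=1$. The function
\[
\zeta=\frac i{\lambda-1}+\frac i{\lambda+1}
\]
has positive real part in $\C_+$. Consider the two choices
\[
{\rm a)}\quad\Phi=e^{-\rho_1^2(\zeta+\sqrt{1+\zeta})},\qquad\qquad
{\rm b)}\quad\Phi=e^{-\rho_1^2\sqrt{1+\zeta}}\big(1+2\rho_1^2e^{-\zeta}\big).
\]
Since $(1-\rho_1^2)\zeta$ is bounded in $\C_+$, in both cases $|\Phi|\le C\exp\big(-|1+\zeta|^{1/2}/\sqrt2\big)$. The derivatives of the exponents grow only like powers of $|\lambda\mp1|^{-1}$. Hence $\Phi$ is bounded in $\C_+$, smooth on $\R$, and flat at $\pm1$. Away from $\pm1$, the function $(1-\Phi)/\rho_1^2$ is bounded and has bounded derivatives on $\R$. Therefore $\rho_2=(1-\Phi)/\rho_1$ belongs to $\mathcal R$, and both choices are realized by potentials.

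In case a) the only zeros of $m$ in $\overline{\C_+}$ are $\pm1$, and $\sigma(\{\pm1\})=-\lim_{\nu\to0}\nu\ln|m(\pm1+i\nu)|=2$.

In case b) we have $\ln|m(\pm1+i\nu)|=O(\nu^{-1/2})$, so $\sigma$ has no atoms at $\pm1$. Any other real zero has finite order, because $\Phi$ is holomorphic near it. By Lemma~\ref{l2}, $\sigma=0$. Near $\lambda=1$ we may use $1/\zeta$ as a coordinate, and the equation $\Phi=0$ becomes $e^\zeta=-2+O(1/\zeta)$. By Rouch\'e's theorem it has a root near $\zeta=\ln2+(2j+1)\pi i$ for all large $|j|$. These roots have $\re\zeta>0$, so they lie in $\C_+$. We have proved the following.

\begin{proposition}\label{p1}
There are two potentials~\eqref{lax}, with $u$ and $v-1$ in the Schwartz class, having respectively these properties:
\begin{enumerate}\itemsep=0pt
\item[\rm a)] $m$ has no zeros in $\C_+$, $Z=\{-1,1\}$ and $\sigma=2\delta_{-1}+2\delta_1$;
\item[\rm b)] $m_1^+$ and $m_2^+$ have infinitely many common zeros in $\C_+$ and real zeros of infinite order, but $\sigma=0$.
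\end{enumerate}
\end{proposition}

\subsection{Admissible pairs}

We return to a general potential. A pair $\phi=(\phi^+,\phi^-)$ of $\mathfrak z$-valued functions $\phi^\pm\in H^\infty(\C_\pm)$ will be called \emph{admissible} if $\phi^\pm/(m^\pm)^n$ has no poles in $\C_\pm$ and its boundary values agree a.e.\ with a Schwartz function. We do not require this quotient to be bounded in $\C_\pm$. The boundary values of $\phi^\pm$ are then Schwartz, and by Smirnov's theorem $\lambda^j\phi^\pm\in H^1\cap H^\infty$ for all $j\geq0$. So the space $\mathcal P$ of admissible pairs is stable under multiplication by $\lambda$. Put
\[
w_\phi^\pm=\chi^\pm\phi^\pm\hat\chi^\pm,\qquad
Y_\phi(x)=\frac1{2\pi i}\int_\R(w^+_\phi-w^-_\phi)\,d\lambda,\qquad
D=i\partial_x+\lambda\ad_{L_1}.
\]
By Lemma~\ref{l1}, $w^\pm_\phi$ is holomorphic in $\C_\pm$. Also $Dw_\phi^\pm=0$. On the real axis
\[
w_\phi^+=\psi_-\big(S^+\phi^+\hat S^+\big)\hat\psi_-=\psi_+\big(TS^+\phi^+\hat S^+\hat T\big)\hat\psi_+ ,
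\]
and similarly for $w_\phi^-$. Both brackets are Schwartz functions of $\lambda$. Hence $w^\pm_\phi$ and all their $x$-derivatives are $O\big((1+|\lambda|)^{-\infty}\big)$ on $\R$, uniformly in $x$.

The first bracket is lower triangular, the second is upper triangular, and both have diagonal part $\phi^+$. Consequently, as $x\to\pm\infty$,
\[
\hat gw^+_\phi g=\phi^++\sum_{j<l}e^{i\lambda(J_j-J_l)|x|}s^\pm_{jl}(\lambda)+O(|x|^{-\infty})\qquad\text{in }L^1\cap L^2,
\]
with Schwartz functions $s^\pm_{jl}$. Now $P_-\phi^+=0$ and $\int\phi^+d\lambda=0$. For a Schwartz $s$, both $\|P_-(e^{i\lambda\tau}s)\|_2$ and $\int e^{i\lambda\tau}s\,d\lambda$ decay rapidly as $\tau\to+\infty$. Treating $w^-_\phi$ in the same way we obtain
\begin{equation}\label{decay}
\|P_-w^+_\phi\|_2+\|P_+w^-_\phi\|_2+\|Y_\phi(x)\|=O(|x|^{-\infty}).
\end{equation}
From $Dw^\pm_\phi=0$ we also get
\begin{equation}\label{Yx}
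i\partial_xY_\phi=-[L_1,Y_{\lambda\phi}].
\end{equation}
Together with~\eqref{decay} this shows that $Y_\phi$ is a Schwartz function.

By~\eqref{msym} the reductions act on $\mathcal P$ through two commuting involutions,
\[
(\iota\phi)^\pm(\lambda)=\bC\phi^\mp(-\lambda)\bC,\qquad(\kappa\phi)^\pm(\lambda)=-\phi^\mp(\lambda^*)^\dag .
\]
The first is linear and the second antilinear. A pair fixed by both will be called \emph{invariant}.

\begin{lemma}\label{l4}
If $\sigma\ne0$, the functions $[L_1,Y_\phi]$ with invariant $\phi$ form a real vector space of infinite dimension.
\end{lemma}

\begin{proof}
Let $\mathcal K=\{\phi\in\mathcal P:[L_1,Y_\phi]=0\}$. For $\phi\in\mathcal K$ the matrix $H=\hat gY_\phi g$ is diagonal. By~\eqref{Yx}, $\hat g(\partial_xY_\phi)g=H_x-i[Q,H]$ has zero diagonal part. So $H_x=0$, and $Y_\phi=0$ by~\eqref{decay}. Then~\eqref{Yx} gives $\lambda\phi\in\mathcal K$.

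Write $\mathcal P=\mathcal P_0\oplus\mathcal P_1$, where $\iota=(-1)^s$ on $\mathcal P_s$. Multiplication by $\lambda$ maps each summand into the other, and the invariant pairs span $\mathcal P_0$ over $\C$. Suppose the lemma is false. Then the image of $\mathcal P_0$ in $\mathcal P/\mathcal K$ has finite dimension, so $q_0(\lambda^2)\mathcal P_0\subset\mathcal K$ for some nonzero polynomial $q_0$. With $q=\lambda q_0(\lambda^2)$ we get $Y_{q\phi}=0$ for all $\phi\in\mathcal P$.

Put $\phi_0=e^{-\sqrt{1-i\lambda}}(m/\Theta)^{n+1}$. By Lemma~\ref{l2} the pairs $\big((\lambda+i)^{-j}\phi_0\Pi_k,\,0\big)$ are admissible. Hence, for fixed $x$,
\[
\int_\R\frac{q\phi_0h_k}{(\lambda+i)^j}\,d\lambda=0,\qquad j=1,2,\dots .
\]
So the Cauchy integral of $q\phi_0h_k$ vanishes in $\C_-$, that is, $P_-(q\phi_0h_k)=0$. The boundary values are bounded, and by the uniqueness theorem $q\phi_0h_k\in H^\infty(\C_+)$.

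Taking the exterior power and using Lemma~\ref{l1}\,$ii)$ we see that $(q\phi_0)^{n_k}/m_k^+$ is bounded. The product over $k$ shows that $(q\phi_0)^N/m$ is bounded for $N=n_1+\dots+n_{r-1}$. Thus $\Theta$ divides the inner factor of $(q\phi_0)^N$. But $q\phi_0$ is the product of $(B\Omega)^{n+1}$ and a bounded function holomorphic across $\R$, so its singular measure on $\R$ is zero. Hence $\sigma=0$, a contradiction.
\end{proof}

\subsection{Dressing}

Let $\sigma\ne0$ and fix $d\ge1$. By Lemma~\ref{l4} there is a $d$-dimensional real space of invariant pairs on which $\phi\mapsto[L_1,Y_\phi]$ is injective. Let $\phi$ range over a small ball in this space, and put
\[
w^\pm=\one-\exp(-w_\phi^\pm).
\]
These are the functions attached to the admissible pair $\one-e^{-\phi^\pm}$. So they obey $Dw^\pm=0$ and~\eqref{decay}, uniformly in $\phi$. We take the ball so small that $\|w^\pm\|\le1/4$ for real $x$ and $\lambda$. On the real axis~\eqref{chisym} gives
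\begin{equation}\label{wsym}
\bC w^\pm(-\lambda)\bC=w^\mp(\lambda),\qquad(\one-w^+)(\one-w^-)^\dag=\one .
\end{equation}

We apply the dressing method~\cite{ZS} in the form of the Beals--Coifman equation~\cite{BC}
\begin{equation}\label{BC}
M=\one+P_-(Mw^+)+P_+(Mw^-),\qquad M-\one\in L^2(\R,d\lambda).
\end{equation}
The linear operator on the right has norm at most $1/2$. Hence there is a unique solution, and $M-\one$ is a smooth $L^2$-valued function of $(x,\phi)$ with bounded derivatives. By~\eqref{decay},
\begin{equation}\label{Mdecay}
\|M-\one\|_2\le2\|P_-w^++P_+w^-\|_2=O(|x|^{-\infty}).
\end{equation}
Therefore
\begin{equation}\label{Y}
Y(x)=\frac1{2\pi i}\int_\R M(w^+-w^-)\,d\lambda=Y_\phi(x)+O(|\phi|^2)
\end{equation}
decays rapidly and has bounded derivatives of all orders in $(x,\phi)$. By the Landau--Kolmogorov interpolation inequality these derivatives decay rapidly too. So $Y$ is Schwartz and depends smoothly on $\phi$.

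\emph{The dressed operator.} Since $\lambda P_\pm X=P_\pm(\lambda X)\mp\frac1{2\pi i}\int X\,d\lambda$, we have
\begin{equation}\label{DP}
DP_\pm X=P_\pm DX\mp\frac1{2\pi i}\Big[L_1,\int_\R X\,d\lambda\Big].
\end{equation}
Applying the derivation $D$ to~\eqref{BC} we find
\[
DM=[L_1,Y]+P_-\big((DM)w^+\big)+P_+\big((DM)w^-\big).
\]
The function $[L_1,Y]M$ solves the same equation, so $DM=[L_1,Y]M$. In other words, if $L\psi=0$, then
\begin{equation}\label{Qt}
(i\partial_x+\tilde Q+\lambda J)\,\hat gM\psi=0,\qquad\tilde Q=Q-\hat g[L_1,Y]g .
\end{equation}

\emph{The reductions.} By~\eqref{wsym} and uniqueness, $\bC M(-\lambda)\bC=M(\lambda)$. Hence $\bC Y\bC=-Y$. Next, \eqref{BC} says that $M(\one-w^\pm)$ are the boundary values of
\[
M^\pm(z)=\one+\frac1{2\pi i}\int_\R\frac{M(w^--w^+)}{\lambda-z}\,d\lambda,\qquad z\in\C_\pm .
\]
By~\eqref{wsym}, $MM^\dag-\one=M^+(M^-)^\dag-\one$ on $\R$, and this lies in $H^1(\C_+)+H^2(\C_+)$. Being self-adjoint, it lies in $H^1(\C_-)+H^2(\C_-)$ as well, so it vanishes. Thus $M^+(z)M^-(z^*)^\dag=\one$, and $M^\pm$ are invertible in $\C_\pm$. On the imaginary axis $M^\pm=\one+Y/z+o(1/z)$, which gives $Y^\dag=-Y$. Hence $\tilde Q$ satisfies~\eqref{Qred} and defines a potential $\tilde L_1=\tilde gJ\tilde g^{-1}$ obeying {\bf C1}.

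\emph{The scattering data.} By~\eqref{Qt}, the element $\tilde\psi_\pm^{-1}\tilde g\hat gM\psi_\pm$ of $L^2_{\rm loc}(d\lambda)$ does not depend on $x$. By~\eqref{Mdecay} it tends to $\one$ as $x\to\pm\infty$. So $\tilde\psi_\pm=\tilde g\hat gM\psi_\pm$ for both signs, and $\tilde T=T$. Then $\tilde S^\pm=S^\pm$, and
\[
\tilde\chi^\pm=\tilde g\hat g\,M^\pm\exp(w^\pm_\phi)\,\chi^\pm
\]
a.e.\ on $\R$, hence in $\C_\pm$. The factor in front of $\chi^\pm$ is holomorphic and invertible in $\C_\pm$. Therefore $\tilde{\mathcal L}_\mu=\mathcal L_\mu$ for all $\mu$. By~\eqref{zero} the limit of the potential at $+\infty$ is also unchanged.

Finally, by~\eqref{Y} the map $\phi\mapsto\tilde Q$ has injective differential at $0$, so it is injective near $0$. This proves the following.

\begin{proposition}\label{p2}
Let $L_1$ satisfy {\bf C1} and let $\sigma\neq0$. Then for every $d$ it belongs to a smooth $d$-parameter family of distinct potentials which satisfy {\bf C1} and have the same limits at $\pm\infty$ and the same scattering data.
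\end{proposition}

\section{Generalized Fourier transform}\label{s4}

\subsection{Recursion operator and `squared solutions'}

Let $\mathcal M$ be the space of Schwartz functions $F$ such that $F(x)$ lies in the range of $\ad_{L_1(x)}$. The projection onto this range is $X^\perp=X-g\,\pi_0(\hat gXg)\hat g$. For $F\in\mathcal M$ put
\[
F^\sharp=F+gH\hat g,\qquad H(x)=i\int_{-\infty}^x\pi_0[Q,\hat gFg]\,dy .
\]
Then $(F^\sharp)^\perp=F$ and $\partial_xF^\sharp\in\mathcal M$. The recursion operator $\Lambda\colon\mathcal M\to\mathcal M$ is
\[
\Lambda F=-i\ad_{L_1}^{-1}\partial_xF^\sharp .
\]
For~\eqref{lax}, its restrictions to the $\bC$-odd and $\bC$-even functions are the operators $\Lambda_1^-$ and $\Lambda_2^-$ of~\cite{GGMV}. As in that paper, the `squared solutions' and the skew-scalar product are
\[
e^\pm_\alpha=\chi^\pm E_\alpha\hat\chi^\pm,\qquad\lb X,F\rb=\int_\R\tr\big(X(y)[L_1(y),F(y)]\big)dy .
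\]
For $\lambda\in\R\setminus Z$ and $\alpha\in\Delta_+$, the \emph{continuous coefficients} of $F$ and their sums are
\[
\gamma^\pm_\alpha(\lambda)=\lb e^\pm_{\pm\alpha}(\cdot,\lambda),F\rb,\qquad
\Gamma^\pm(x,\lambda)=\sum_{\alpha\in\Delta_+}\gamma^\pm_\alpha(\lambda)\,e^\pm_{\mp\alpha}(x,\lambda).
\]

The discrete part comes, as in~\cite{GY,GGMV,YV2}, from the poles of
\[
G^\pm(x,y,\lambda)=\sum_{\alpha\in\Delta_+}e^\pm_{\mp\alpha}(x,\lambda)\otimes e^\pm_{\pm\alpha}(y,\lambda).
\]
At a zero $\mu\in\C_\pm$ of $m^\pm$, the principal part of $G^\pm$ involves finitely many Laurent coefficients of the `squared solutions'. Write it as $\sum_sX_{\mu,s}(x,\lambda)\otimes e_{\mu,s}(y)$ with the least possible number of terms. Both families of factors are then linearly independent. The \emph{discrete coefficients} of $F$ and their sums are
\[
\gamma_{\mu,s}=\lb e_{\mu,s},F\rb,\qquad\Gamma_\mu(x,\lambda)=\sum_s\gamma_{\mu,s}X_{\mu,s}(x,\lambda).
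\]
We shall see presently that the $e_{\mu,s}$ are bounded, so these integrals converge.

\subsection{The Green function}

With $K^\pm=\hat\chi^\pm[L_1,F]\chi^\pm$, the Green function of~\cite{G86,GGMV} applied to $F$ takes the form
\begin{equation}\label{W}
W_F^\pm(x,\lambda)=-i\chi^\pm(x,\lambda)\Big(\int_{-\infty}^x(1-\pi_\mp)K^\pm dy-\int_x^\infty\pi_\mp K^\pm dy\Big)\hat\chi^\pm(x,\lambda).
\end{equation}
Every exponential $e^{i\lambda(J_j-J_l)(x-y)}$ which occurs here has modulus at most $1$ in $\overline{\C_\pm}$. By Lemma~\ref{l1}, the kernel of~\eqref{W} multiplied by $(m^\pm)^{2n}$ is bounded. Hence
\begin{equation}\label{Wb}
(m^\pm)^{2n}W^\pm_F\quad\text{is bounded and continuous on }\R\times\overline{\C_\pm}\text{ and holomorphic in }\lambda .
\end{equation}

For $y>x$ the kernel is $iG^\pm$. For $y<x$ it differs from $iG^\pm$ by a multiple of the conjugation by $\chi^\pm(x,\lambda)\hat\chi^\pm(y,\lambda)$, which is entire. So for all $x$ and $y$ its principal part at $\mu$ is that of $iG^\pm$. By Cauchy's formula this principal part is bounded in $(x,y)$. Hence the $e_{\mu,s}$ are bounded, and
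\begin{equation}\label{pp}
W^\pm_F-i\Gamma_\mu\quad\text{is regular at }\mu .
\end{equation}

On $\R\setminus Z$, formula~\eqref{W} can be rewritten as
\begin{equation}\label{WV}
W_F^\pm=V_F+i\Gamma^\pm,\qquad V_F=-i\psi_-\Big(\int_{-\infty}^x\hat\psi_-[L_1,F]\psi_-\,dy\Big)\hat\psi_- .
\end{equation}
The function $V_F$ is the same for both signs. It is bounded on all of $\R\times\R$, including at the spectral singularities.

To find the behaviour for large $\lambda$, note that $DF^\sharp=[L_1,(\lambda-\Lambda)F]$, so
\[
\hat\chi^\pm[L_1,(\lambda-\Lambda)F]\chi^\pm=i\partial_y(\hat\chi^\pm F^\sharp\chi^\pm).
\]
Insert this into~\eqref{W} for $\lambda\in\R\setminus Z$. The boundary term at $-\infty$ vanishes with $F^\sharp$. The one at $+\infty$ is $\pi_\mp\big((TS^\pm)^{-1}H(+\infty)TS^\pm\big)$, which is zero by triangularity. Thus $\lambda W^\pm_F-W^\pm_{\Lambda F}=F^\sharp$, first on $\R\setminus Z$ and then in $\C_\pm$. The same identity holds for $V$. Applying it to $F$ and to $\Lambda F$ and using~\eqref{Wb}, we get
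\begin{equation}\label{as}
W_F^\pm=\frac{F^\sharp}\lambda+O(\lambda^{-2}),\qquad V_F=\frac{F^\sharp}\lambda+O(\lambda^{-2}),\qquad\Gamma^\pm=O(\lambda^{-2}),
\end{equation}
uniformly in $x$. The first estimate holds in $\overline{\C_\pm}$ and the other two on $\R$.

\section{Completeness of the squared solutions}\label{s5}

The functions $\Gamma^\pm$ may be unbounded near $Z$, and there may be infinitely many poles. We therefore introduce summation factors, which depend only on $m$. For $N\ge2$ put
\[
B_N=\prod_{\im\mu_j<1/N}\frac{\lambda-\mu_j}{\lambda-\mu_j^*},\qquad
\Omega_N=\exp\Big(\frac1{\pi i}\int_\R\frac{\ln\min(1,N|m(s)|)}{s-\lambda}\,ds\Big),
\]
and let $\omega_N^+=(B_N\Omega_N)^{2n}$, $\omega^-_N(\lambda)=\omega_N^+(\lambda^*)^*$. The partial expansions of $F$ are
\begin{equation}\label{FN}
F_N(x)=\frac1{2\pi}\int_\R\big(\omega_N^-\Gamma^--\omega_N^+\Gamma^+\big)d\lambda
+i\sum_\pm\sum_{\substack{m^\pm(\mu)=0\\ \pm\im\mu\ge1/N}}\Res_{\lambda=\mu}\,\omega_N^\pm\Gamma_\mu .
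\end{equation}
The sum is finite. On $\R$ we have $|\omega^\pm_N|=\min(1,N|m|)^{2n}$, so the integral converges absolutely by~\eqref{Wb}, \eqref{WV} and~\eqref{as}. The error will be measured by a tail of the trace formula~\eqref{trace},
\[
\varepsilon_N=2\sum_{\im\mu_j<1/N}\im\mu_j-\frac1\pi\int_\R\ln\min(1,N|m(s)|)\,ds .
\]
By dominated convergence $\varepsilon_N\to0$ as $N\to\infty$.

\begin{theorem}\label{t1}
Let $L_1$ satisfy {\bf C1}.
\begin{enumerate}\itemsep=0pt
\item[$i)$] If $\sigma=0$, then for every $F\in\mathcal M$ there is a constant $C$ such that
\[
\sup_x\|F^\sharp(x)-F_N(x)\|\le C\sqrt{\varepsilon_N},\qquad N\geq2.
\]
In particular $F_N^\perp\to F$ uniformly on $\R$, and $F=0$ if all its continuous and discrete coefficients vanish.
\item[$ii)$] If $\sigma\ne0$, the functions $F\in\mathcal M$ all of whose continuous and discrete coefficients vanish form a space of infinite dimension.
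\end{enumerate}
\end{theorem}

\begin{proof}
$i)$ Since $\Theta=1$,
\[
\omega_N^+W_F^+=(B_N/B)^{2n}(\Omega_N/\Omega)^{2n}\,m^{2n}W_F^+ .
\]
Here $|\Omega_N/\Omega|\le N$ in $\C_+$, and $B/B_N$ is a finite Blaschke product. By~\eqref{Wb}, $\omega_N^+W_F^+$ is bounded outside small discs around the zeros with $\im\mu\ge1/N$. The same holds for $\omega_N^-W_F^-$ in $\C_-$. So the residue theorem applies to these functions in large half-discs; one shifts the diameter off $\R$ and uses dominated convergence.

The function $\omega_N^+$ is holomorphic at infinity, with
\begin{equation}\label{om}
\omega_N^+=1-2ni\varepsilon_N\lambda^{-1}+O(\lambda^{-2}).
\end{equation}
By~\eqref{as}, the two arcs together contribute $2\pi iF^\sharp$ in the limit of infinite radius. Hence
\[
\int_\R(\omega_N^+W_F^+-\omega^-_NW_F^-)\,d\lambda+2\pi iF^\sharp=2\pi i\sum_\pm\sum_\mu\Res_{\lambda=\mu}\,\omega_N^\pm W_F^\pm .
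\]
Substituting~\eqref{pp} and~\eqref{WV} we obtain
\begin{equation}\label{rem}
F_N-F^\sharp=\frac1{2\pi i}\int_\R(\omega_N^+-\omega_N^-)V_F\,d\lambda .
\end{equation}
Since $|\omega_N^+|\le1$, we have $|1-\omega^+_N|^2\le2\re(1-\omega^+_N)$. Cauchy's theorem and~\eqref{om} give ${\rm p.v.}\int(1-\omega_N^+)\,d\lambda=2\pi n\varepsilon_N$. Therefore
\[
\|1-\omega_N^\pm\|_2^2\le4\pi n\varepsilon_N .
\]
By~\eqref{as} and the boundedness of $V_F$, $\sup_x\|V_F(x,\cdot)\|_2$ is finite. The Cauchy--Schwarz inequality in~\eqref{rem} proves $i)$.

$ii)$ Let $\phi$ be admissible and $F=Y_\phi^\perp\in\mathcal M$. By Lemma~\ref{l4} these functions span a space of infinite dimension. Put
\[
\mathcal W=P_-w_\phi^++P_+w^-_\phi .
\]
By~\eqref{DP}, $D\mathcal W=[L_1,F]$, that is, $i\partial_x(\hat\psi_-\mathcal W\psi_-)=\hat\psi_-[L_1,F]\psi_-$. By~\eqref{decay}, $\mathcal W\to0$ in $L^2(d\lambda)$ at both ends of the $x$-axis. Integrating in $x$ we find
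\[
\mathcal W=V_F,\qquad\int_\R\hat\psi_-[L_1,F]\psi_-\,dy=0
\]
for almost all real $\lambda$. The second identity holds for all real $\lambda$ by continuity. Conjugating it by $S^\pm$ shows that all $\gamma^\pm_\alpha$ vanish. Now~\eqref{WV} gives
\[
W_F^\pm=\mathcal W=w_\phi^\pm\mp P_\pm(w^+_\phi-w^-_\phi)\qquad\text{a.e.\ on }\R .
\]
The right side extends holomorphically to $\C_\pm$. By the uniqueness theorem $W_F^\pm$ has no poles. By~\eqref{pp} and the linear independence of the $X_{\mu,s}$, all $\gamma_{\mu,s}$ vanish.
\end{proof}

\begin{remark}
Under {\bf C3} we have $\omega_N^\pm=1$ and $\varepsilon_N=0$ for large $N$, and~\eqref{FN} becomes the usual expansion of~\cite{GGMV,YV2}. Part $i)$ also applies to the potential of Proposition~\ref{p1}\,b). For the potential of Proposition~\ref{p1}\,a), part $ii)$ shows that no summation method can recover $F$ from its coefficients.
\end{remark}

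\section{Fundamental properties of the NLEE}\label{s6}

\subsection{Linearization of the hierarchy}

Let $f(\lambda)=\sum_{k=1}^N\lambda^kf_k$ with $f_k\in\mathfrak z$, and put $g_-=\one$. Following~\cite{GGMV}, we say that $L_1(x,t)$ solves the NLEE with dispersion law $f$ if $[L,A]=0$ for an operator
\[
A=i\partial_t+\mathcal A,\qquad\mathcal A=\sum_{k=1}^N\lambda^kA_k(x,t),\qquad\lim_{x\to\pm\infty}\mathcal A=g_\pm f\hat g_\pm .
\]
The system~\eqref{gmv} corresponds to $f=-\lambda^2(J^2-\frac23\one)$.

\begin{theorem}\label{t2}
Let $L_1(x,t)$ satisfy {\bf C1} for all $t$ in an interval containing $0$, with limits at $\pm\infty$ independent of $t$. Let $t\mapsto L_{1,x}$ be continuously differentiable in the Schwartz space. If $L_1$ solves the NLEE with dispersion law $f$, then
\begin{equation}\label{lin}
i\partial_tT+[f,T]=0,\qquad\mathcal L_\mu(t)=e^{if(\lambda)t}\mathcal L_\mu(0)\quad\text{for all }\mu .
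\end{equation}
In particular $m$ and $\sigma$ are conserved. Conversely, if $\sigma=0$ at $t=0$, then~\eqref{lin} implies the NLEE.
\end{theorem}

\begin{proof}
Suppose $[L,A]=0$. Then $A\psi_\pm$ solve $L\psi=0$, and the limits $x\to\pm\infty$ give
\[
A\psi_-=\psi_-f,\qquad A\psi_+=\psi_+(f+c),\qquad c=i\hat g_+\partial_tg_+ .
\]
The matrix $c$ is diagonal, because $g_+J\hat g_+$ is constant. From $\psi_-=\psi_+T$ we get $iT_t+[f,T]+cT=0$. The diagonal part of this equation says that $g_+\pi_0T$ does not depend on $t$. Letting $\lambda\to\infty$ we see that $g_+$ is constant, so $c=0$. This is the first equation in~\eqref{lin}. It implies
\begin{equation}\label{St}
\partial_tm^\pm=0,\qquad i\partial_tS^\pm+[f,S^\pm]=0 .
\end{equation}
Hence $A\chi^\pm=\chi^\pm f$ on $\R\setminus Z$, and by Lemma~\ref{l1} in $\C_\pm$. So
\[
U^\pm=\chi^\pm(x,t,\lambda)\,e^{if(\lambda)t}\,\hat\chi^\pm(x,0,\lambda)
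\]
solves $iU_t+\mathcal AU=0$ with $U|_{t=0}=\one$. It is therefore entire and invertible, which gives the second equation in~\eqref{lin}.

Conversely, assume~\eqref{lin} and $\sigma=0$. Then~\eqref{St} holds, and $g_+$ is constant by~\eqref{zero}. By~\eqref{lin}, $U^\pm$ maps each $\mathcal H_\mu$ onto itself, so it is holomorphic and invertible in $\C_\pm$. By Cauchy's formula on small circles around the zeros of $m^\pm$, so is holomorphic its $t$-derivative. Thus
\[
\mathcal A^\pm=-iU^\pm_t\hat U^\pm=-i\chi^\pm_t\hat\chi^\pm+\chi^\pm f\hat\chi^\pm
\]
is holomorphic in $\C_\pm$. By Lemma~\ref{l1}, $(\lambda\pm i)^{-N}(m^\pm)^n\mathcal A^\pm$ is bounded. By~\eqref{lin} and~\eqref{St}, on $\R\setminus Z$ both $\mathcal A^\pm$ equal
\begin{equation}\label{A}
\mathcal A=-i\psi_{-,t}\hat\psi_-+\psi_-f\hat\psi_-=-i\psi_{+,t}\hat\psi_++\psi_+f\hat\psi_+ .
\end{equation}
This function is continuous on $\R$ and is $O\big((1+|\lambda|)^N\big)$. By Lemma~\ref{l3} it is a polynomial of degree at most $N$, and by~\eqref{zero} it vanishes at $\lambda=0$. The two expressions in~\eqref{A} give the required limits at $\pm\infty$. Finally, $L\psi_-=0$ and $A\psi_-=\psi_-f$ imply $[L,A]=0$.
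\end{proof}

\begin{remark}
The condition $\sigma=0$ cannot be dropped from the converse. For $f=0$ the NLEE is $L_{1,t}=0$, while Proposition~\ref{p2} gives non-constant curves with constant scattering data.
\end{remark}

\subsection{Minimal sets of scattering data}

\begin{theorem}\label{t3}
Among the potentials satisfying {\bf C1} with a given $J$, a potential is uniquely determined by its scattering data if and only if $\sigma=0$. Within the class $\sigma=0$, it is already determined by the Gauss factors $S^\pm$ and the spaces $\mathcal L_\mu$.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{p2}. Since $T$ determines $\sigma$ and $S^\pm$, sufficiency follows from the last statement. So let $L_1$ and $\tilde L_1$ have $\sigma=\tilde\sigma=0$, the same $S^\pm$ and the same $\mathcal L_\mu$. Then $X^\pm=\tilde\chi^\pm\hat\chi^\pm$ is holomorphic in $\C_\pm$, and $\tilde m^\pm(m^\pm)^{n-1}X^\pm$ is bounded. Almost everywhere on $\R$ both $X^\pm$ equal the bounded continuous function $\tilde\psi_-\hat\psi_-$. By Lemma~\ref{l3} this function does not depend on $\lambda$, and by~\eqref{zero} it is $\one$. Hence $\tilde\psi_-=\psi_-$ and $\tilde L_1=L_1$.
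\end{proof}

Propositions~\ref{p1}\,a) and~\ref{p2} show what happens in the original setting of~\cite{GGMV} once {\bf C3} is removed.

\begin{corollary}
There is a potential~\eqref{lax}, with $u$ and $v-1$ in the Schwartz class, which has no discrete spectrum and exactly two spectral singularities, and which for every $d$ shares its scattering matrix with a $d$-parameter family of such potentials.
\end{corollary}

\section{Discussion and conclusions}

For Schwartz-type potentials on any {\bf A.III}-type symmetric space, four properties have been shown to be equivalent:
\begin{enumerate}\itemsep=0pt
\item the principal minors of $T$ have no singular inner factor;
\item the trace formula~\eqref{trace} holds without its last term;
\item the `squared solutions' of the continuous and discrete spectrum are complete;
\item the scattering data determine the potential.
\end{enumerate}
These properties are preserved by every NLEE of the hierarchy, and when they hold the NLEE are equivalent to linear equations. The number and multiplicity of the eigenvalues play no role. A spectral singularity affects these properties only if it lies in the support of $\sigma$.

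Two questions are left open. We have not determined when the summation factors in~\eqref{FN} can be omitted. Also, for $\sigma\ne0$ we have not described the whole set of potentials with given scattering data. Such a description would provide the analogue of the norming constants for the measure~$\sigma$.

\appendix
\section{Estimates of the fundamental analytic solutions}\label{app}

Here we prove Lemma~\ref{l1} by the standard method of exterior powers~\cite{BC,Z89}, allowing multiple eigenvalues of $J$.

Let $J$ and $Q$ act on $\wedge^d\C^n$ as derivations, and let $e_I$ be a basis polyvector, $Je_I=J_Ie_I$. For real $\lambda$ the polyvectors $\mathbf z_\pm=(\wedge^d\eta_\pm)e_I$ satisfy
\begin{equation}\label{vol}
\mathbf z_\pm(x)=e_I+i\int_{\pm\infty}^xe^{i\lambda(J-J_I)(x-y)}Q(y)\mathbf z_\pm(y)\,dy .
\end{equation}
Suppose $J_I$ is the largest eigenvalue of $J$ on $\wedge^d\C^n$ for the upper sign, or the smallest for the lower sign. Then the exponential is bounded for $\im\lambda\ge0$, and the Neumann series converges uniformly. So $\mathbf z_\pm$ is bounded and continuous on $\R\times\overline{\C_+}$, holomorphic in $\lambda$, and analytic in $Q\in L^1$. Since $Q$ is in the range of $\ad_J$, the vector $Qe_I$ has no component in $\ker(J-J_I)$. Integration by parts shows that the first-order term of the series is $O(\lambda^{-1})$. Hence $\mathbf z_\pm=e_I+O(\lambda^{-1})$ uniformly in $x$.

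This applies to
\begin{gather*}
\mathbf u_k=\eta_+e_1\wedge\dots\wedge\eta_+e_{n_k},\qquad
\mathbf v_k=\eta_-e_{n_k+1}\wedge\dots\wedge\eta_-e_n,\\
\mathbf v_{k,s}=\eta_-e_s\wedge\mathbf v_k,\qquad n_{k-1}<s\le n_k .
\end{gather*}
Identifying $\wedge^n\C^n$ with $\C$, we have $m_k^+=\mathbf u_k\wedge\mathbf v_k$. Here $n_0=0$ and $m_r^+=1$.

$i)$ The claims on $m_k^+$ follow at once. For $n_{k-1}<s\le n_k$, the column $\xi^+e_s$ lies in the span of the first $n_k$ columns of $\eta_+$. It differs from $\eta_-e_s$ by a combination of the last $n-n_k$ columns of $\eta_-$. By Cramer's rule
\[
m_k^+\xi^+e_s=\sum_{l\le n_k}(-1)^{n_k-l}\Big(\bigwedge_{j\le n_k,\,j\ne l}\eta_+e_j\wedge\mathbf v_{k,s}\Big)\,\eta_+e_l .
\]
The right side is multilinear and alternating in $\eta_+e_1,\dots,\eta_+e_{n_k}$. So it is a constant bilinear function of $\mathbf u_k$ and $\mathbf v_{k,s}$. This proves the claims on $m^+\xi^+$. Since $\det\xi^+=1$, the matrix $(m^+)^{n-1}\hat\xi^+$ is the adjugate of $m^+\xi^+$. The lower half-plane follows from~\eqref{chisym}.

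$ii)$ For $\lambda\in\R\setminus Z$, the matrix $\hat gh_kg=\xi^+\Pi_k\hat\xi^+$ is the projector onto the span of the first $n_k$ columns of $\eta_+$ along the span of the last $n-n_k$ columns of $\eta_-$. Its exterior power of order $n_k$ is therefore
\[
\mathbf z\mapsto\frac{\mathbf z\wedge\mathbf v_k}{m_k^+}\,\mathbf u_k ,
\]
and this formula extends to $\C_+$. As nontrivial solutions of linear differential equations in $x$, $\mathbf u_k$ and $\mathbf v_k$ never vanish. They are continuous in $\lambda\in\overline{\C_+}$ and have nonzero limits at infinity. So for fixed $x$ their norms are bounded below.

$iii)$ Take $e_I=e_{n_k+1}\wedge\dots\wedge e_n$, and let $e_I^*$ be the corresponding coordinate functional. Letting $x\to+\infty$ in~\eqref{vol} for real $\lambda$ gives $m_k^+=1+i\int e_I^*(Q\mathbf v_k)\,dy$, and this extends to $\C_+$. The component of $\mathbf v_k$ along $e_I$ does not contribute, since $e_I^*(Qe_I)=0$. For $\lambda=i\nu$, equation~\eqref{vol} shows that the rest of $\mathbf v_k$ is $i\nu^{-1}(J-J_I)^{-1}Q(x)e_I+O(\nu^{-2})$, uniformly in $x$. Therefore
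\[
m_k^+(i\nu)=1-\frac1\nu\sum_{j\le k<l}\int_\R\frac{\tr(p_jQp_lQ)}{J_j-J_l}\,dx+O(\nu^{-2}).
\]
In the product over $k$ each pair $j<l$ occurs $l-j$ times, which gives the coefficient $\mathcal E$.

\end{document}
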